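# A SHORT PROOF OF THE LIMIT THEOREM FOR STABLE MARKED POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Heavy-tailed measurements taken at scattered sites can be modeled by sampling a stable moving average random field at the points of an independent Poisson process. McElroy and Politis [*Ann. Statist.* **35** (2007) 393–419] found the joint limit law of the sample mean and sample variance in this model. We give a short, self-contained proof of their theorem. It rests on one inequality, which bounds the effect of each observation point on the characteristic exponent. The same argument covers every index $0<\alpha\le 2$ and every skewness, and it needs neither continuity of the filter nor a condition on the boundary of the observation region. It also supplies a centering term, missing from the original statement, for the skewed case with $\alpha=1$.

**1. Introduction.** Spatial measurements are often taken off any grid, and a Poisson process is the simplest model for their locations. Karr [4] proved a central limit theorem for the mean of a finite-variance random field sampled in this way. McElroy and Politis [8] treated infinite variance by means of the model

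$$(1)\qquad X(t)=\int_{\mathbb R^d}\psi(x+t)\,\mathbb M(dx),\qquad t\in\mathbb R^d,$$

where $\mathbb M$ is an $\alpha$-stable random measure and $\psi$ is a deterministic filter. Their main result ([8], Theorem 2) gives the joint limit of the sum and the sum of squares of the observations. It underlies their subsampling confidence intervals.

The joint behavior of these two sums was studied for independent data by Logan, Mallows, Rice and Shepp [6]. Matsui, Mikosch and Wintenberger [7] treat regularly varying time series under mixing and anti-clustering conditions. Randomly sampled moving averages with finite variance are studied in [1, 2]. For the theorem considered here, we know of no proof other than the original one.

That proof introduces Gaussian multipliers, which turn the joint Fourier–Laplace transform into the characteristic function of a conditionally stable variable. It then truncates $\psi$ and considers the random scale, skewness and location separately. For the scale, it divides space into unit cubes, counts the cubes near the boundary, applies a law of large numbers and identifies the limit through a series of fractional moment estimates. The other two parameters are left to analogous arguments, and a second limit removes the truncation.

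We take from [8] the Gaussian multipliers, the conditioning and the idea of exploiting finite-range dependence. The rest is replaced by one observation, Lemma 1: if the set $B$ from which points are collected is changed to $B'$, then the integrand of the characteristic exponent changes in mean by at most $\nu(B\triangle B')$, for a fixed *finite* measure $\nu$. The boundary of the region and the tail of the filter are then handled together, for all three parameters, by one application of dominated convergence. What remains is a one-line variance bound. Approximating a Poisson functional by a local one is a familiar idea in stabilization theory (see Penrose and Yukich [9]), and changing one point at a time is the usual bounded-differences device. We use no theorem from either subject, and no result of [8].

Section 2 describes the random field. Section 3 states the theorem and compares it with the version printed in [8]. The proofs are given in Appendix A.

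**2. Stable random fields.** Fix $\alpha\in(0,2]$ and $\beta\in[-1,1]$. Let $\mathbb M$ be an $\alpha$-stable random measure on $\mathbb R^d$ with Lebesgue control measure $\lambda$ and constant skewness intensity $\beta$. Write $y^{\langle\alpha\rangle}=\operatorname{sign}(y)|y|^\alpha$ and $0\log 0=0$, and define

$$\Psi(y)=\begin{cases}|y|^\alpha-i\beta\tan(\pi\alpha/2)\,y^{\langle\alpha\rangle},&\alpha\ne1,\\[2pt] |y|+i(2\beta/\pi)\,y\log|y|,&\alpha=1.\end{cases}$$

We need only the defining properties of the stable integral ([10], Chapter 3). It is defined on the linear space of measurable functions $f$ with $\int|\Psi(f(x))|\,dx<\infty$, it is linear in $f$, and

$$(2)\qquad \mathbb E\exp\Big\{i\int f(x)\,\mathbb M(dx)\Big\}=\exp\Big\{-\int\Psi(f(x))\,dx\Big\}.$$

Integrals without a stated domain are over $\mathbb R^d$. The filter $\psi$ is a bounded Borel function, not almost everywhere zero, such that

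$$(3)\qquad \int\rho(|\psi(x)|)\,dx<\infty,\qquad\text{where}\quad \rho(h)=\begin{cases}h^{\min(\alpha,1)},&\alpha\neq1,\\ h(1+|\beta\log h|),&\alpha=1.\end{cases}$$

Thus $\int|\psi|^p\,d\lambda<\infty$ for all $p\ge\min(\alpha,1)$, and (1) is well defined. We put $\Phi=\int\psi\,d\lambda$.

Every nonzero filter allowed in [8] satisfies (3). There $\psi$ is bounded and continuous almost everywhere, and $\int|\psi|^\delta\,d\lambda<\infty$ for some $0<\delta\le\min(\alpha,1)$. This gives (3) except when $\alpha=1$ and $\beta\ne0$. In that case, (3) is exactly the condition for the integral (1) to exist.

**3. Marked point processes.** Let $\mathbb N$ be a Poisson random measure on $\mathbb R^d$, independent of $\mathbb M$, with mean measure $r\lambda$, $r>0$, and points $T_1,T_2,\dots$. Let $K$ be a measurable set with $0<\lambda(K)<\infty$, and put $K_n=nK$. Null sets play no role, so we take $K$ to be Borel. The data are the pairs $(T_j,X(T_j))$ with $T_j\in K_n$. Statistics may be defined arbitrarily on the event $\mathbb N(K_n)=0$, whose probability tends to zero.

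The limit is expressed through

$$L=\int\psi(s)\,\mathbb N(ds),\qquad Q=\int\psi^2(s)\,\mathbb N(ds),\qquad g(\theta,\gamma)=\theta L+\sqrt{2\gamma Q}\,G,$$

where $G$ is standard normal and independent of $\mathbb N$. We also put

$$m_n=1_{\{\alpha=1\}}\frac{2\beta}{\pi}\,\Phi\log\lambda(K_n),$$

which is zero unless $\alpha=1$ and $\beta\Phi\neq0$.

THEOREM 1. *Let $X$ be given by* (1), *with $0<\alpha\le2$ and a bounded filter satisfying* (3). *Then, as $n\to\infty$,*

$$(4)\qquad \Big(\mathbb N(K_n)^{-1/\alpha}\int_{K_n}(X(t)-m_n)\,\mathbb N(dt),\ \ \mathbb N(K_n)^{-2/\alpha}\int_{K_n}X^2(t)\,\mathbb N(dt)\Big)\overset{\mathcal L}{\Longrightarrow}\big(r^{-1/\alpha}S,\ r^{-2/\alpha}U\big),$$

*where $U\geq 0$ and*

$$(5)\qquad \mathbb E\exp\{i\theta S-\gamma U\}=\exp\{-\mathbb E\Psi(g(\theta,\gamma))\},\qquad\theta\in\mathbb R,\ \gamma\ge0.$$

*The variable $S$ is $\alpha$-stable. Its scale, skewness and location are, respectively,*

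$$(\mathbb E|L|^\alpha)^{1/\alpha},\qquad \beta\,\frac{\mathbb EL^{\langle\alpha\rangle}}{\mathbb E|L|^\alpha},\qquad -1_{\{\alpha=1\}}\frac{2\beta}{\pi}\,\mathbb E[L\log|L|].$$

*For $\alpha<2$, the variable $U$ is positive $\alpha/2$-stable with skewness one, location zero and scale*

$$2\big(\cos(\pi\alpha/4)\,\mathbb EQ^{\alpha/2}\,\mathbb E|G|^\alpha\big)^{2/\alpha}.$$

*For $\alpha=2$, $S$ is Gaussian and $U$ equals the constant $2r\int\psi^2\,d\lambda$.*

REMARK 1. This is Theorem 2 of [8] under weaker hypotheses, with two corrections to the printed statement.

First, the skewness term in the transform printed there should carry the factor $\tan(\pi\alpha/2)$ when $\alpha\ne1$ and be absent when $\alpha=1$, and $\log g$ should read $\log|g|$. The result is (5), which yields exactly the marginal parameters announced in [8].

Second, $m_n$ does not appear in [8]. If $\alpha=1$ and $\beta\Phi\ne0$, then $|m_n|\to\infty$, while (4) shows that the sample mean minus $m_n$ is tight. The uncentered statement is therefore false in this case. In all other cases $m_n=0$.

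REMARK 2. The proof uses only two properties of the regions: $\lambda(K_n)\to\infty$, and $\lambda((K_n-t)\triangle K_n)/\lambda(K_n)\to0$ for every $t$. The theorem therefore holds for any Borel sets of finite positive measure with these properties. The second property is the Følner condition; see [1] for its role in lattice sampling.

The self-normalized limit used for inference in [8] follows.

COROLLARY 1. *Under the assumptions of Theorem* 1,

$$\frac{\int_{K_n}(X(t)-m_n)\,\mathbb N(dt)}{\sqrt{\int_{K_n}X^2(t)\,\mathbb N(dt)}}\overset{\mathcal L}{\Longrightarrow}\frac{S}{\sqrt U}.$$

## APPENDIX A

PROOF OF THEOREM 1. Fix $\theta\in\mathbb R$ and $\gamma\ge0$, and write $v=\lambda(K_n)$. Give the points $T_j$ marks $\xi_j$ that are i.i.d. copies of a normal variable $\xi$ with mean $\theta$ and variance $2\gamma$, independent of $(\mathbb M,\mathbb N)$.

The pairs $(T_j,\xi_j)$ form a Poisson process. Its law is invariant under spatial shifts, and its restrictions to disjoint regions are independent. For measurable $f\ge0$, Campbell's formulas read

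$$\mathbb E\sum_j f(T_j,\xi_j)=r\int\mathbb Ef(t,\xi)\,dt,\qquad \log\mathbb E\,e^{\sum_jf(T_j,\xi_j)}=r\int\mathbb E\big(e^{f(t,\xi)}-1\big)\,dt;$$

see [5], Sections 3.2 and 5.2. For $x\in\mathbb R^d$ and a Borel set $B\subset\mathbb R^d$, define

$$Y(x,B)=\Psi\Big(\sum_{j:\,T_j-x\in B}\xi_j\,\psi(T_j-x)\Big).$$

The letter $C$ denotes finite, nonrandom constants that do not depend on $n$, $x$ or $B$.

LEMMA 1. *There is a finite measure $\nu$ on $\mathbb R^d$ such that, for all $x$ and all Borel sets $B$ and $B'$,*

$$\mathbb E|Y(x,B)-Y(x,B')|\le\nu(B\triangle B').$$

*Moreover, $\mathbb E|Y(x,B)|^2\le C$.*

PROOF. By shift invariance we may take $x=0$. Put $a_j=\xi_j\psi(T_j)$ and $A=\sum_j|a_j|$. Since $e^{|\xi\psi|}-1\le|\psi|\,|\xi|e^{|\xi|\sup|\psi|}$ and $\psi$ is integrable, Campbell's second formula gives $\mathbb Ee^A<\infty$. As $|\Psi(y)|\le C(1+y^2)$, the second assertion follows.

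The function $\Psi$ is continuous, and $|\Psi'(u)|\le C(|u|+w(|u|))$ for $u\ne0$, where

$$w(u)=u^{\min(\alpha,1)-1}\quad(\alpha\ne1),\qquad w(u)=1+|\beta|\log^+(1/u)\quad(\alpha=1).$$

Because $w$ is nonincreasing, the integral of $w(|u|)$ over any interval of length $h$ is at most $2\int_0^hw(u)\,du\le C\rho(h)$. Hence

$$|\Psi(y)-\Psi(z)|\le C\big(A|y-z|+\rho(|y-z|)\big),\qquad y,z\in[-A,A].$$

Now pass from $\sum_{T_j\in B}a_j$ to $\sum_{T_j\in B'}a_j$ by inserting or deleting one term at a time. The intermediate sums stay in $[-A,A]$, and they converge to the second sum because $A<\infty$. Therefore

$$|Y(0,B)-Y(0,B')|\le\sum_{T_j\in B\triangle B'}c_j,\qquad c_j=C\big(A|a_j|+\rho(|a_j|)\big).$$

Take $\nu(D)=\mathbb E\sum_{T_j\in D}c_j$. By Campbell's first formula, the inequality $\rho(ab)\le\rho(a)\rho(b)$ and (3),

$$\nu(\mathbb R^d)\le C\Big(\mathbb EA^2+r\,\mathbb E\rho(|\xi|)\int\rho(|\psi(t)|)\,dt\Big)<\infty.\qquad\square$$

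*The transform.* Let $\sum'$ denote summation over the points $T_j\in K_n$, and put

$$S_n=v^{-1/\alpha}\sum\nolimits'(X(T_j)-m_n),\qquad U_n=v^{-2/\alpha}\sum\nolimits'X^2(T_j).$$

Since $\mathbb Ee^{i\xi y}=e^{i\theta y-\gamma y^2}$, conditioning on $(\mathbb M,\mathbb N)$ shows that

$$\mathbb E\exp\{i\theta S_n-\gamma U_n\}=\mathbb E\exp\Big\{iv^{-1/\alpha}\sum\nolimits'\big(\xi_jX(T_j)-\theta m_n\big)\Big\}.$$

Condition instead on the marked points. Then $\sum'\xi_jX(T_j)$ is the stable integral of $f(x)=\sum'\xi_j\psi(T_j+x)$, and $\int f\,d\lambda=\Phi\sum'\xi_j$. Apply (2) to $v^{-1/\alpha}f$, using the identity

$$\Psi(v^{-1/\alpha}y)=v^{-1}\big(\Psi(y)-i1_{\{\alpha=1\}}(2\beta/\pi)\,y\log v\big)$$

and the substitution $x\mapsto-x$. This gives

$$(6)\qquad \mathbb E\exp\{i\theta S_n-\gamma U_n\}=\mathbb E\exp\{-F_n+iR_n\},$$

where

$$F_n=\frac1v\int Y(x,K_n-x)\,dx,\qquad R_n=\frac{m_n}{v}\sum\nolimits'(\xi_j-\theta).$$

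Note that $\operatorname{Re}F_n\ge0$ and that $\mathbb ER_n^2=2\gamma r\,m_n^2/v\to0$.

*The limit of $F_n$.* Let $D_n$ be the ball of volume $\sqrt v$ centered at the origin, and put

$$F_n^*=\frac1v\int_{K_n}Y(x,D_n)\,dx.$$

Apply Lemma 1 with $B=K_n-x$, taking $B'=D_n$ if $x\in K_n$ and $B'=\varnothing$ otherwise. Since $Y(x,\varnothing)=0$, Tonelli's theorem gives

$$\mathbb E|F_n-F_n^*|\le\int\Big[\frac1v\int\big|1_{K_n}(x+t)-1_{K_n}(x)1_{D_n}(t)\big|\,dx\Big]\,\nu(dt).$$

The bracket is at most $2$. For fixed $t$ and large $n$ it equals $\lambda((K-t/n)\triangle K)/\lambda(K)$, which tends to zero because translation is continuous in $\mathbb L_1$. Since $\nu$ is finite, dominated convergence gives $\mathbb E|F_n-F_n^*|\to0$.

The variables $Y(x,D_n)$ have a common mean and bounded second moments, and $Y(x,D_n)$ is independent of $Y(x',D_n)$ unless $x-x'\in2D_n$. Hence

$$\mathbb E\big|F_n^*-\mathbb EY(0,D_n)\big|^2\le C\lambda(2D_n)/v=C2^dv^{-1/2}\to0.$$

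By Lemma 1 again, $|\mathbb EY(0,D_n)-\mathbb EY(0,\mathbb R^d)|\le\nu(D_n^c)\to0$. Given $\mathbb N$, the sum $\sum_j\xi_j\psi(T_j)$ is normal with mean $\theta L$ and variance $2\gamma Q$, so $\mathbb EY(0,\mathbb R^d)=\mathbb E\Psi(g(\theta,\gamma))$. Thus $F_n\to\mathbb E\Psi(g(\theta,\gamma))$ in probability, and bounded convergence in (6) yields

$$(7)\qquad \mathbb E\exp\{i\theta S_n-\gamma U_n\}\to\exp\{-\mathbb E\Psi(g(\theta,\gamma))\}.$$

*The limit law.* At $\gamma=0$, the limit in (7) is $\exp\{-\mathbb E\Psi(\theta L)\}$. By the definition of $\Psi$, this is the stable characteristic function with the parameters stated for $S$.

At $\theta=0$, the variable $g$ is symmetric. Since $\operatorname{Im}\Psi$ is odd, the limit is

$$(8)\qquad \exp\{-(2\gamma)^{\alpha/2}\,\mathbb EQ^{\alpha/2}\,\mathbb E|G|^\alpha\}.$$

For $\alpha<2$, the positive $\alpha/2$-stable law with scale $\sigma$ has Laplace transform $\exp\{-(\sigma\gamma)^{\alpha/2}/\cos(\pi\alpha/4)\}$ ([10], Proposition 1.2.12). So (8) is the transform of the law stated for $U$. For $\alpha=2$, it is the transform of the constant $2\mathbb EQ=2r\int\psi^2\,d\lambda$.

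By the continuity theorems for characteristic functions and Laplace transforms, $S_n$ and $U_n$ each converge in law, so the pairs $(S_n,U_n)$ are tight. By (7), every subsequential limit $(S,U)$ satisfies (5). This determines its law (compare [3]): Fourier uniqueness determines $\mathbb E[e^{-\gamma U};S\in I]$ for every $\gamma\ge0$ and every Borel set $I$, and Laplace uniqueness then determines $\mathbb P(S\in I,U\in\cdot\,)$. Hence $(S_n,U_n)\overset{\mathcal L}{\Longrightarrow}(S,U)$.

Finally, $\mathbb N(K_n)/v$ has mean $r$ and variance $r/v\to0$, so (4) follows from Slutsky's theorem. $\square$

PROOF OF COROLLARY 1. Since $\mathbb EQ>0$, the transform (8) tends to zero as $\gamma\to\infty$. Hence $U>0$ almost surely. Apply the continuous mapping theorem to (4) with the map $(s,u)\mapsto s/\sqrt u$. $\square$
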